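\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Existence and absence of fractal structures in the weak interaction of solitary waves beyond the near-integrable limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The universal dynamical equations for two weakly interacting solitary waves in generalized nonlinear Schr\"odinger equations are analyzed rigorously, with no smallness assumption on their parameter $\varepsilon>-1$. It is first shown that the zero-energy solutions single out critical values $0=\varepsilon_0<\varepsilon_1<\varepsilon_2<\cdots$, which tend to infinity, and that $\varepsilon_1=2$. For every negative $\varepsilon$, an exact monotone quantity rules out bound states and fractal structures. At $\varepsilon=2$ the equations turn out to be integrable, the exit velocity is found in closed form, and fractal structures are again absent. For every positive non-critical $\varepsilon$, in particular for all $0<\varepsilon<2$, fractal scattering is proved. The exit-velocity graph contains infinitely many windows, each window contains infinitely many smaller ones, and the points near which the graph is unbounded form a nowhere dense set of positive Hausdorff dimension. Finally, these results are applied to waves initially at rest and to several nonlinearities. The isolated values $\varepsilon_2,\varepsilon_3,\dots$ remain undecided.
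\end{abstract}

\maketitle

\section{Introduction}

When solitary waves of a non-integrable equation meet, the outcome can depend on the initial data in a very intricate way. Sequences of reflection windows were found in kink-antikink collisions by Campbell et al.~\cite{Campbell}, and their fractal arrangement was noticed by Anninos et al.~\cite{Anninos}. Goodman and Haberman \cite{GH} explained such structures through separatrix maps for collective-coordinate models. Fractals also occur in weak interactions, where only the tails of the waves overlap \cite{Dmitriev}. For the generalized nonlinear Schr\"odinger (NLS) equations, Zhu and Yang \cite{ZY} used the method of Karpman and Solov'ev \cite{KS} to reduce weak interactions to two second-order ordinary differential equations (ODEs), in which the nonlinearity enters through one number $\varepsilon$. They solved the case $\varepsilon=0$, and observed numerically that fractals appear for $\varepsilon>0$ but not for $\varepsilon<0$. Zhu, Haberman and Yang \cite{ZHY1,ZHY2,ZHY3} then derived a separatrix map from these ODEs by formal asymptotics for $|\varepsilon|\ll1$. They labeled the singular curves of this map by binary sequences, obtained scaling laws, and showed that the map behaves differently for the two signs of $\varepsilon$.

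Two gaps remain after this work. First, the separatrix map comes without error estimates, and to our knowledge neither the presence nor the absence of fractals has been proved for the ODEs at any $\varepsilon\neq0$. Second, the map gives no information unless $\varepsilon$ is small, whereas stable solitary waves produce all values in $(-1,\infty)$. The ODEs have been regarded as non-integrable for every $\varepsilon\ne0$, and as fractal-bearing for every $\varepsilon>0$ \cite{ZY,ZHY3}.

In this paper, we treat the ODEs directly and without perturbation theory. We prove that there are no fractal structures for $-1<\varepsilon<0$. We prove that there are fractal structures, of positive Hausdorff dimension, for all $\varepsilon>0$ outside a discrete set of critical values. We also show that some exception is unavoidable: the first positive critical value is exactly $\varepsilon=2$, where the ODEs are integrable and the fractals disappear. Our scaled variables are modeled on McGehee's treatment of triple collision in celestial mechanics \cite{McGehee}, where saddle connections at special parameter values play a similar role \cite{Devaney}. Coding orbits by sequences of integers goes back to work on the Sitnikov problem \cite{Moser}, and following arcs instead of proving hyperbolicity is in the spirit of topological horseshoes \cite{KY}.

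The paper is organized as follows. Section II introduces the equations and the scaled variables. Section III analyzes the zero-energy solutions and defines the critical values. Sections IV, V and VI treat negative $\varepsilon$, $\varepsilon=2$, and positive non-critical $\varepsilon$ respectively. Section VII contains applications, and Sec.~VIII discusses what is left open.

\section{Preliminaries}

Consider two well separated, nearly identical solitary waves of
\begin{equation}
iU_t+U_{xx}+F(|U|^2)U=0, \label{pde}
\end{equation}
with mean propagation constant $\beta$ and power function $P(\beta)$. Let $\psi$ be their phase difference, and let $-\zeta/\sqrt\beta$ be their distance. In a rescaled time $\tau$, the dynamical equations of \cite{ZY} are
\begin{equation}
\ddot\zeta=e^\zeta\cos\psi,\qquad \ddot\psi=\kappa e^\zeta\sin\psi,\qquad
\kappa=1+\varepsilon=\frac{P}{2\beta P_\beta}. \label{ode}
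\end{equation}
Stable waves have $P_\beta>0$, so we assume $\kappa>0$. All our theorems concern Eq.~(\ref{ode}). With $a=\dot\zeta$, $b=\dot\psi$ and $X+iZ=e^{\zeta+i\psi}$, it reads
\begin{equation}
\dot a=X,\quad \dot b=\kappa Z,\quad \dot X=aX-bZ,\quad \dot Z=aZ+bX, \label{poly}
\end{equation}
and it conserves the energy $E=a^2/2-b^2/(2\kappa)-X$. The set $b=Z=0$ is invariant. Hence the zeros of $b$ are simple unless $b\equiv0$.

We say that a solution \emph{escapes} if it exists for all $\tau>0$ and $a\to-W<0$. The number $W$ is the exit velocity, and we put $W=0$ for all other solutions. Given a curve of initial data with parameter $p$, its \emph{spike set} $S$ consists of those $p$ in every neighborhood of which $W$ is unbounded. Clearly $S$ is closed.

Introduce the scaled variables
\begin{equation}
u=ae^{-\zeta/2},\qquad v=be^{-\zeta/2},\qquad ds=e^{\zeta/2}d\tau ,
\end{equation}
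and write a prime for $d/ds$. Then $\zeta'=u$, and
\begin{equation}
\psi'=v,\qquad u'=\cos\psi-\frac{u^2}{2},\qquad v'=\kappa\sin\psi-\frac{uv}{2}. \label{red}
\end{equation}
The scaled energy $h=Ee^{-\zeta}$ satisfies
\begin{equation}
h=\frac{u^2}{2}-\frac{v^2}{2\kappa}-\cos\psi,\qquad h'=-uh,\qquad u'=-h-\frac{v^2}{2\kappa}. \label{h}
\end{equation}
System (\ref{red}) is invariant under shifts of $\psi$ by $2\pi$, under the mirror symmetry $(\psi,v)\to(-\psi,-v)$, and under the time reversal $(u,v,s)\to(-u,-v,-s)$.

Modulo $2\pi$, the only equilibria are $C^\pm=(\psi,u,v)=(0,\pm\sqrt2,0)$. The eigenvalues at $C^+$ are $-\sqrt2$ and the two roots of
\begin{equation}
\lambda^2+\lambda/\sqrt2=\kappa. \label{lam}
\end{equation}
From now on $\lambda$ denotes the positive root. Thus $C^+$ is hyperbolic, with a two-dimensional stable manifold and a one-dimensional unstable manifold. These manifolds are locally analytic and depend continuously on $\kappa$. An orbit that passes close to $C^+$ and is not on the local stable manifold leaves close to the unstable manifold (see \cite{CL} for the local theory).

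The unstable manifold lies in $h=0$, since otherwise $|h|$ would grow as $s\to-\infty$. It consists of $C^+$, a branch $\mathcal B$ on which $\psi$ and $v$ are initially positive, and the mirror image of $\mathcal B$. By time reversal, the stable manifold of $C^-$ is a curve in $h=0$. We say that a solution \emph{collides} if it tends to $C^+$. In that case $\zeta\to+\infty$ at a finite $\tau$.

\begin{property}\label{P1}
A solution escapes if and only if $u<-\sqrt2$ at some time. This inequality then persists, and $W^2\ge(u^2-2)e^\zeta$ at every such time. The escaping data form an open set, on which $W$ is analytic. A non-escaping solution exists for all $s>0$, has bounded $u$, and satisfies $\limsup u\le\sqrt2$.
\end{property}

\pf While $a<0$, we have $\frac{d}{d\tau}(a^2-2e^\zeta)=2a(X-e^\zeta)\ge0$. So once $u<-\sqrt2$, the quantity $a^2-2e^\zeta=(u^2-2)e^\zeta$ stays above its current positive value and $a$ stays negative. Then $e^\zeta$ decays exponentially, $a$ and $b$ converge, and the bound on $W$ follows. By Eq.~(\ref{poly}), the exponential decay of $X\pm iZ$ holds uniformly for nearby complex data, so $W$ is a uniform limit of analytic functions. Conversely, escape implies $u\to-\infty$. The last statement follows from $u\ge-\sqrt2$, $u'\le1-u^2/2$ and $|v'|\le\kappa+|uv|/2$. \epf

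It follows that on a continuous curve of data, $S$ lies in the boundary of the open set of escaping parameters. Hence $S$ is always nowhere dense.

\begin{property}\label{P2}
A non-escaping solution with $E\ge0$ tends to $C^+$ or $C^-$.
\end{property}

\pf By Eq.~(\ref{h}), $v$ is bounded and $u$ is nonincreasing. So $u$ is constant on the $\omega$-limit set, which forces $v=0$ there. This connected set therefore consists of one equilibrium. \epf

\section{Zero-energy solutions and the critical values of $\varepsilon$}

Every solution passing near a collision follows $\mathcal B$ or its mirror image, so we first find out where $\mathcal B$ goes. On $h=0$, the variable $u$ decreases strictly along non-constant orbits. In the strip $|u|<\sqrt2$ of this surface we have $\cos\psi<1$, and we may take $0<\psi<2\pi$. The equation $h=0$ is then solved by
\begin{equation}
2\cos\frac\psi2=\rho\cos\theta,\qquad v=\sqrt\kappa\,\rho\sin\theta,\qquad \rho=\sqrt{2+u^2},
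\end{equation}
and Eq.~(\ref{red}) becomes
\begin{equation}
\theta'=\sqrt\kappa\,\sigma-\frac u2\sin\theta\cos\theta,\qquad u'=-\frac{\rho^2}{2}\sin^2\theta, \label{strip}
\end{equation}
where $\sigma=\sin(\psi/2)=(1-\frac14\rho^2\cos^2\theta)^{1/2}>0$. The zeros of $v$ are the crossings of the lines $\theta=j\pi$, and these lines are always crossed upward.

The branch $\mathcal B$ starts at $(\theta,u)=(0,\sqrt2)$, and it reaches $u=0$ by Property~\ref{P2}. Let $\Theta(\kappa)>0$ be the value of $\theta$ at that moment.

\begin{property}\label{P3}
The function $\Theta(\kappa)$ is continuous, strictly increasing and unbounded. Moreover, $\Theta(1)=\pi/2$ and $\Theta(3)=\pi$.
\end{property}

\pf Continuity follows from that of the unstable manifold and the strict decrease of $u$. Put $\chi=\int_0^\theta\sin^2t\,dt$, which is a strictly increasing function of $\theta$. Along $\mathcal B$,
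\begin{equation}
-\frac{d\chi}{du}=\frac{2\sqrt\kappa\,\sigma-u\sin\theta\cos\theta}{\rho^2}. \label{chi}
\end{equation}
The right side is continuous in $(\chi,u)$ and strictly increasing in $\kappa$. Near $C^+$ we have $v\sim\lambda\psi$ and $\sqrt2-u\sim\lambda\psi^2/(4\kappa)$, so $\theta^2\sim\lambda(\sqrt2-u)$. Since $\lambda$ increases with $\kappa$, the curve with the larger $\kappa$ starts above the other. By Eq.~(\ref{chi}) the two curves cannot have a first meeting point. So $\Theta$ is strictly increasing. It is unbounded by Eq.~(\ref{chi}) and $\sigma\ge\frac12\sqrt{2-u^2}$.

For $\kappa=1$, substitution shows that $\mathcal B$ is the curve $u=\sqrt2\cos(\psi/2)$, $v=\sqrt2\sin(\psi/2)$. Hence $\Theta(1)=\pi/2$.

For $\kappa=3$, Eq.~(\ref{poly}) shows that
\begin{equation}
K=a^2b+\tfrac19b^3-3aZ+bX \label{K}
\end{equation}
is conserved. Thus $\hat K=Ke^{-3\zeta/2}=u^2v+v^3/9-3u\sin\psi+v\cos\psi$ obeys $\hat K'=-\frac32u\hat K$, and it vanishes on $\mathcal B$ for the same reason as $h$ does. At a zero of $v$ in the strip, $\cos\psi=u^2/2\in[0,1)$, so $\hat K=0$ forces $u=0$. At $u=0$ we have $\cos\psi=-v^2/6$ and $\hat K=-v^3/18$, which forces $v=0$. So the first zero of $v$ occurs exactly at $u=0$, and $\Theta(3)=\pi$. \epf

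We define the \emph{critical values} $\varepsilon_m$ by
\begin{equation}
\Theta(1+\varepsilon_m)=(m+1)\frac\pi2,\qquad m=0,1,2,\dots. \label{crit}
\end{equation}
They increase to infinity, with $\varepsilon_0=0$ and $\varepsilon_1=2$. In the rest of this section $\varepsilon$ is non-critical, and $m=\lfloor2\Theta/\pi\rfloor$. Thus $m=0$ for $\varepsilon<0$, and $\varepsilon_{m-1}<\varepsilon<\varepsilon_m$ otherwise.

\begin{property}\label{P4}
The branch $\mathcal B$ escapes, and $v$ has exactly $m$ zeros on it. The orbit starting at $A_0=(\pi/2,0,0)$ escapes, and $v$ has exactly $\lfloor m/2\rfloor$ further zeros on it.
\end{property}

\pf Equation (\ref{strip}) is invariant under $(\theta,u,s)\to(j\pi-\theta,-u,-s)$. The image $\mathcal B_j$ of $\mathcal B$ crosses $u=0$ at $\theta=j\pi-\Theta$ and tends to $(j\pi,-\sqrt2)$. The curves $\mathcal B_j$ are all the lifts of the two stable branches of $C^-$.

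An orbit that crosses $u=0$ strictly between $\mathcal B_j$ and $\mathcal B_{j+1}$ therefore escapes, by Property~\ref{P2}. It stays between these curves and reaches $u=-\sqrt2$ with $j\pi<\theta<(j+1)\pi$. Afterwards $v^2=\kappa(u^2-2\cos\psi)>0$. For $\mathcal B$ the crossing is at $\theta=\Theta$, which gives $j=m$. For $A_0$ it is at $\theta=0$, which gives $j=\lfloor\Theta/\pi\rfloor=\lfloor m/2\rfloor$. \epf

\begin{property}\label{P5}
Near any colliding initial condition, the colliding data form an analytic hypersurface, and all other data escape. If $E\neq0$ at that initial condition, then $W\to\infty$ as it is approached through escaping data.
\end{property}

\pf Pull back the local stable manifold of $C^+$ by the flow. Nearby data off this hypersurface follow $\mathcal B$ or its mirror image. By Property~\ref{P4} they reach $u=-2$, and the value of $h$ there tends to zero. By Property~\ref{P1} they escape, and $W^2\ge2e^\zeta=2E/h$ if $E\ne0$. \epf

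\begin{property}\label{P6}
If a solution with $E<0$ neither escapes nor collides, then $e^\zeta$, $a$ and $b$ are bounded. In particular it exists for all $\tau>0$.
\end{property}

\pf Suppose $\zeta$ is unbounded above. Choose times $s_i\to\infty$ at which $\zeta$ attains record values tending to infinity. At these times $u\ge0$ and $h\to0$. A subsequence of the states converges, modulo $2\pi$, to a point $x$ with $h=0$ and $u\ge0$. By Property~\ref{P1}, $|u|\le\sqrt2$ on the whole orbit of $x$.

By Property~\ref{P2} and its time reversal, this orbit is an equilibrium or runs from $C^+$ to $C^-$. Property~\ref{P4} excludes the second case, so $x=C^+$. By Property~\ref{P5} the solution then collides or escapes, which is a contradiction. So $e^\zeta$ is bounded. Then $a=ue^{\zeta/2}$ is bounded, and so is $b$ by conservation of energy. \epf

\section{Absence of fractal structures for negative $\varepsilon$}

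The sign of $\varepsilon$ enters the dynamics through an exact identity. For $b\ne0$, define
\begin{equation}
J=|b|^{1/\kappa}\left(a-\frac Zb\right),\qquad y=|b|^{1/\kappa}e^{-\zeta}.
\end{equation}
By Eq.~(\ref{poly}), the logarithmic derivative of $|b|^{1/\kappa}$ is $Z/b$, and the derivative of $a-Z/b$ is $-aZ/b+\kappa Z^2/b^2$. Therefore
\begin{equation}
\dot J=\varepsilon\,|b|^{1/\kappa-2}Z^2,\qquad \dot y=-e^{-\zeta}J. \label{J}
\end{equation}
At $\varepsilon=0$, $J$ is, up to sign, the conserved momentum $ab-Z$ of \cite{ZY}. For $\varepsilon<0$ we have $1/\kappa>1$, so $J$ extends continuously by the value $0$ to $b=0$. It is then strictly decreasing along every solution with $b\not\equiv0$.

\begin{theorem}\label{T1}
Let $-1<\varepsilon<0$.
\begin{enumerate}
\item On each solution, $\dot\psi$ vanishes at most once or vanishes identically.
\item Each solution escapes, collides, or tends to $C^-$. The last case occurs only on a codimension-two set of data, contained in $E=0$.
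\item On a compact analytic curve of data that avoids this codimension-two set, either all solutions collide, or all but finitely many escape. In particular $S$ is finite, and $W$ is analytic outside a finite set.
\end{enumerate}
\end{theorem}

\pf The first statement holds because $J=0$ at every zero of $b$.

For the second, Property~\ref{P2} covers $E\ge0$. Let $E<0$. If $b\equiv0$, then $\psi\equiv0$ modulo $2\pi$, $|u|<\sqrt2$ and $u'=1-u^2/2$, so the solution collides. Now suppose that some solution neither escapes nor collides. By Property~\ref{P6} it is a bounded orbit of Eq.~(\ref{poly}), and $J$ is constant on its $\omega$-limit set. A point of this set with $(X,Z)\ne0$ would give a bounded solution with $E<0$ and $b\equiv0$, and we have just seen that there is none. Hence
\[
e^\zeta\to0,\qquad a=ue^{\zeta/2}\to0,\qquad b^2\to-2\kappa E>0 .
\]
It follows that $J\to0$ and $y\to\infty$. But $J$ decreases, so $J>0$, and then $y$ decreases by Eq.~(\ref{J}). This is a contradiction.

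For the third, the non-escaping parameters form a closed set, and all of them collide. By Property~\ref{P5} this set is locally the zero set of an analytic function. Its accumulation points therefore form an open and closed subset of the parameter interval, which is either empty or the whole interval. \epf

If an analytic curve does meet the codimension-two set but $E\not\equiv0$ on it, we can apply the theorem on compact intervals between the finitely many zeros of $E$. The spike set is then at most countable.

\section{Solutions of the dynamical equations at $\varepsilon=2$}

For $\varepsilon=2$, the variable $Y=\zeta+i\psi$ satisfies $\ddot Y=2e^Y-e^{\bar Y}$. Together with its complex conjugate, this is the open three-particle Toda lattice, and $K$ in Eq.~(\ref{K}) is its cubic integral \cite{Toda}. Real forms of Toda lattices with indefinite kinetic energy are known to be integrable \cite{Gerdjikov}. What seems to have gone unnoticed is that the family (\ref{ode}) contains this one. The consequence for scattering is the following.

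\begin{theorem}\label{T2}
Let $\varepsilon=2$ and $D=K^2/9+8E^3/27$. A solution that exists for all $\tau>0$ escapes if and only if $D>0$, and then
\begin{equation}
W=\frac{\sqrt3}{2}\left[\sqrt[3]{K/3+\sqrt D}-\sqrt[3]{K/3-\sqrt D}\right], \label{W}
\end{equation}
with real cube roots. Thus, apart from solutions that blow up, $W$ coincides with a continuous function of the initial data. The spike set of every continuous curve is empty.
\end{theorem}

\pf Let $f=e^{-\zeta-i\psi/3}$ and $g=\dot f/f=-a-ib/3$. Then $\dot g=-e^Y$ and $\ddot g=-(a+ib)e^Y$. Hence $\dddot f/f=\ddot g+3g\dot g+g^3=2ae^Y+g^3$. Separating real and imaginary parts, we see that this equals $2Eg-\frac{2i}3K$. Thus
\begin{equation}
\dddot f=2E\dot f-\tfrac{2i}{3}Kf,\qquad f\ddot f-\dot f^2=-\bar f . \label{f}
\end{equation}
The first equation is linear. Its exponents are $z=i\omega$, where $\omega^3+2E\omega-\frac23K=0$. If $D\le0$, all three $\omega$ are real. Then $|f|=e^{-\zeta}$ grows at most polynomially, and there is no escape.

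If $D>0$, Cardano's formula gives $z_{1,2}=\pm w+i\alpha$ and $z_3=-2i\alpha$, where $\alpha$ is real and $w>0$ is the right side of Eq.~(\ref{W}). Insert $f=\sum c_je^{z_j\tau}$ into the second equation in (\ref{f}). Comparing coefficients gives
\[
\bar c_3=-c_1c_2(z_1-z_2)^2,\qquad \bar c_2=-c_2c_3(z_2-z_3)^2 .
\]
So $c_1=0$ would imply $f\equiv0$. Hence $c_1\ne0$, and $a=-\mathrm{Re}(\dot f/f)\to-w$. \epf

\section{Fractal structures for positive non-critical $\varepsilon$}

In this section $\varepsilon_{m-1}<\varepsilon<\varepsilon_m$ with $m\ge1$, and we consider solutions with $E<0$. Note that $m=1$ for $0<\varepsilon<2$.

\subsection{Turns and legs}

We call a simple zero of $v$ a \emph{turn}. Since $\dot\psi$ is proportional to the difference of the two propagation constants, a turn is a moment when the taller wave becomes the shorter one. At a turn $\cos\psi=u^2/2-h>0$, so $|u|<\sqrt2$. The turns cut a solution into \emph{legs}. The \emph{length} of a leg is the number of times $\psi$ passes an odd multiple of $\pi$ during it. By the mirror symmetry and a shift of $\psi$, each turn can be placed in
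\[
\Gamma=\{v=0,\ 0<\psi<\pi/2,\ h<0\}.
\]
We take initial states in
\[
\mathcal D=\Gamma\cup\{v>0,\ 0\le\psi<\pi,\ h<0\},
\]
and write $n(x)$ for the length of the first leg of $x\in\mathcal D$.

\begin{property}\label{P7}
Each $x\in\mathcal D$ is of exactly one of the following kinds, where $k\ge1$:
\begin{itemize}
\item $x\in\mathcal T_k$: the first turn occurs with $2\pi k-\pi/2<\psi<2\pi k$, and $n=k$;
\item $x\in\mathcal C_k$: there is no turn, the solution collides with $\psi\to2\pi k$, and $n=k$;
\item there is no turn, $\psi\to\infty$, and $n=\infty$.
\end{itemize}
\end{property}

\pf At a first turn, $\cos\psi>0$ and $v'=\kappa\sin\psi<0$, which is the first case. Suppose there is no turn and $\psi$ increases to a finite limit $\psi_\infty$. The solution does not escape, since escape gives $b^2\to\kappa(W^2-2E)>0$. So $u$ is bounded and $\int^\infty v\,ds<\infty$. By Eq.~(\ref{red}), $v-\kappa\int\sin\psi\,ds$ converges. Thus $v$ is uniformly continuous, $v\to0$, and $\sin\psi_\infty=0$. As $u$ is bounded, $\cos\psi_\infty=1$, and then $u\to\pm\sqrt2$. The limit $C^-$ is impossible because $h\ne0$. \epf

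By continuous dependence, the sets $\{n>k\}$ and $\mathcal T_k$ are open in $\mathcal D$. On $\mathcal T_k$ we define the return map $R(x)=(2\pi k-\psi,u,0)\in\Gamma$, where $\psi$ and $u$ are evaluated at the first turn. It is smooth because turns are transversal. Our main result is as follows.

\begin{theorem}\label{T3}
Let $\varepsilon_{m-1}<\varepsilon<\varepsilon_m$ with $m\ge1$. Consider a $C^1$ curve of initial data on a compact interval, with scaled states in $\mathcal D$. Suppose that $n=k_0<\infty$ at one end and $n=\infty$ at the other.
\begin{enumerate}
\item For all integers $k_1>k_0$ and $k_2,\dots,k_N\ge2$, there is an open interval $I(k_1,\dots,k_N)$ on which the solution begins with legs of lengths
\begin{equation}
k_1,\underbrace{1,\dots,1}_{m-1},k_2,\underbrace{1,\dots,1}_{m-1},\dots,k_N, \label{itin}
\end{equation}
each ending in a turn. The solutions at both ends of this interval collide, and $W\to\infty$ as either end is approached from inside. The closure of $I(k_1,\dots,k_{N+1})$ lies in $I(k_1,\dots,k_N)$.
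\item Every infinite sequence of the form (\ref{itin}) is realized by a point of $S$. The corresponding solution exists for all $\tau>0$ and does not escape.
\item The closed nowhere dense set $S$ has positive Hausdorff dimension.
\end{enumerate}
\end{theorem}

The proof shows that such a curve contains infinitely many windows, and that the flow turns each window into another curve of the same kind.

\subsection{Solutions near a collision}

Put $Q_0=C^+$. Let $Q_1,\dots,Q_m$ be the successive zeros of $v$ on $\mathcal B$, normalized so that $0<\psi\le\pi/2$. These points lie on the boundary of $\Gamma$.

\begin{property}\label{P8}
(a) Points of $\mathcal D$ near $x\in\mathcal C_k$ belong to $\mathcal C_k\cup\mathcal T_k\cup\mathcal T_{k+1}$. We have $R\to Q_0$ as $x$ is approached within $\mathcal T_k$, and $R\to Q_1$ as it is approached within $\mathcal T_{k+1}$.

(b) For $j<m$, points of $\Gamma$ near $Q_j$ belong to $\mathcal T_1$, and $R\to Q_{j+1}$ as they approach $Q_j$. Points of $\Gamma$ near $Q_m$ escape with $n=\infty$.
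\end{property}

\pf (a) Shift $\psi$ by $2\pi k$. An orbit starting close enough to $x$ comes arbitrarily close to $C^+$, without a turn and with $\psi<0<v$. While it remains in this quadrant, $|\psi|$ and $v$ decrease, and the equation for $u$ keeps $u$ near $\sqrt2$. So it remains near $C^+$.

If the orbit stays in the quadrant forever, it belongs to $\mathcal C_k$. If it leaves through $v=0$, it belongs to $\mathcal T_k$, and $R$ is near $Q_0$. Otherwise it crosses $\psi=0$ with $v>0$. By Property~\ref{P7}, $\psi$ then increases beyond $\pi$, so the orbit leaves $C^+$ along $\mathcal B$ and not along its mirror image. Since $m\ge1$, the branch $\mathcal B$ has a transversal zero of $v$ in the strip, where $\psi<2\pi$. So the orbit belongs to $\mathcal T_{k+1}$, and $R$ is near $Q_1$.

(b) For $j=0$ the last argument applies again. For $0<j<m$, use continuous dependence along the part of $\mathcal B$ from $Q_j$ to $Q_{j+1}$, on which $0<\psi<2\pi$. From $Q_m$, the branch reaches $u<-\sqrt2$ without another turn. So do the nearby orbits, and no turn is possible after that. \epf

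\subsection{Nested windows}

By an \emph{$(i,j)$-arc} we mean a continuous map of an open interval into $\Gamma$ that tends to $Q_i$ at one end and to $Q_j$ at the other.

\begin{property}\label{P9}
Let a continuous curve in $\mathcal D$ have $n=k_0<\infty$ at one end and $n=\infty$ at the other. For each $k>k_0$ it has an open subinterval lying in $\mathcal T_k$, with one end in $\mathcal C_{k-1}$ and the other in $\mathcal C_k$. The map $R$ takes this piece to a $(0,1)$-arc.
\end{property}

\pf A boundary point of the open set $\{n>j\}$ has $n\le j$, and it lies in none of the open sets $\mathcal T_i$. So it lies in $\mathcal C_i$ with $i\le j$, and $i=j$ by Property~\ref{P8}(a).

Let $n=k_0$ at the left end, and let $p_*$ be the infimum of the parameters with $n>k$. Then $p_*$ gives a point of $\mathcal C_k$. Let $p_-$ be the last parameter before $p_*$ with $n\le k-1$. It gives a point of $\mathcal C_{k-1}$, and $n=k$ on $(p_-,p_*]$. By Property~\ref{P8}(a), the curve lies in $\mathcal T_k$ just to the right of $p_-$. Let $p_+\le p_*$ be the first parameter after $p_-$ at which it leaves $\mathcal T_k$. This gives a point of $\mathcal C_k$, and $(p_-,p_+)$ is the required interval. The last claim is Property~\ref{P8}(a). \epf

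\begin{property}\label{P10}
Every $(0,1)$-arc has a compact subinterval on which the next $m-1$ legs have length one and end in turns, and whose image under $R^{m-1}$ has $n=1$ at one end and $n=\infty$ at the other.
\end{property}

\pf Consider an $(i,j)$-arc with $i<j<m$. Near both ends it lies in $\mathcal T_1$. Take the maximal subinterval in $\mathcal T_1$ adjacent to the $Q_j$ end. If this is the whole interval, $R$ takes it to an $(i+1,j+1)$-arc. If not, its other endpoint lies neither in $\mathcal T_1$ nor in the open set $\{n>1\}$. So it lies in $\mathcal C_1$, and $R$ takes the subinterval to a $(0,j+1)$-arc.

Starting from a $(0,1)$-arc, $m-1$ such steps produce an $(i,m)$-arc with $i<m$. By Property~\ref{P8}(b), $n=1$ near one end of it and $n=\infty$ near the other. \epf

We can now prove the first two parts of Theorem~\ref{T3}. Property~\ref{P9} gives $I(k_1)$. Property~\ref{P10} gives a compact subinterval of $I(k_1)$ whose image satisfies the hypothesis of Property~\ref{P9} with $k_0=1$. This yields $I(k_1,k_2)$ for every $k_2\ge2$, and we continue by induction. Near either end of each interval, the state after the last listed leg is close to $Q_0$ or $Q_1$. These solutions escape by Property~\ref{P8}(b), and $W\to\infty$ by Property~\ref{P5}.

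For an infinite sequence $\mathbf k$, the left endpoints of the nested intervals converge to a point $p(\mathbf k)$ that lies in all of them. This point belongs to $S$ because $S$ is closed. Its solution has infinitely many legs, each of which passes an odd multiple of $\pi$. So it neither escapes nor collides, and it exists for all $\tau>0$ by Property~\ref{P6}.

\subsection{Dimension of the spike set}

Let $\Omega\subset\Gamma$ consist of the points whose orbits have at least $m+1$ earlier turns, infinitely many later turns, and no later leg longer than $3$. Then $R(\Omega)\subset\Omega$. We claim that the compact closure $\bar\Omega$ lies in $\Gamma\cap(\mathcal T_1\cup\mathcal T_2\cup\mathcal T_3)$.

Let $x\in\bar\Omega$. By Properties~\ref{P1} and \ref{P5}, $x$ neither escapes nor collides, since otherwise all nearby orbits would have finitely many later turns. Suppose $h(x)=0$. By Property~\ref{P2}, $x$ lies on the stable manifold of $C^-$. Time reversal preserves $\Gamma$ and takes $x$ to one of $Q_0,\dots,Q_m$. By Property~\ref{P8}(b), points of $\Gamma$ near $x$ then have at most $m$ earlier turns, which is a contradiction. So $h(x)<0$. Also $\psi\neq0$ at $x$, because the solution with $\psi\equiv0$ collides. Hence $x\in\Gamma$. Finally $n(x)\le3$, since $\{n>3\}$ is open. This proves the claim.

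It follows that $R$ is Lipschitz on $\bar\Omega$, with some constant $L>1$. Also, the three compact sets $\bar\Omega\cap\mathcal T_k$ are at mutual distance at least some $\delta>0$.

Fix the first $m+2$ entries of $\mathbf k$, and let the remaining entries $l_1,l_2,\dots$ range over $\{2,3\}$. The state at the end of the fixed legs is a $C^1$ function of $p$ on the corresponding interval. The points $p(\mathbf k)$ lie in a compact part of this interval, and their states lie in $\Omega$. If two sequences first differ at $l_N$, then these states are at least $\delta$ apart after $mN-1$ applications of $R$. Therefore
\begin{equation}
|p(\mathbf k)-p(\tilde{\mathbf k})|\ge cL^{-mN}
\end{equation}
for a constant $c>0$. So the map $p(\mathbf k)\mapsto\sum_j(l_j-2)2^{-j}$ is H\"older continuous with exponent $d=\ln2/(m\ln L)$. It takes a subset of $S$ onto $[0,1]$, and hence $\dim_HS\ge d>0$. This completes the proof of Theorem~\ref{T3}.

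\section{Applications to waves initially at rest and to various nonlinearities}

In the simulations of Eq.~(\ref{pde}) in \cite{ZY}, the waves start at rest ($\dot\zeta_0=0$), and the control parameter is $\psi_0$. We now verify the hypothesis of Theorem~\ref{T3} for such data.

First we take equal amplitudes, $\dot\psi_0=0$. \emph{For every non-critical $\varepsilon>0$ and every $\zeta_0$, the conclusions of Theorem~\ref{T3} hold in $0<\psi_0<\pi/2$, with $k_0=1$ and with $\lfloor m/2\rfloor$ legs of length one placed before the sequence (\ref{itin}).}

Indeed, the states $(\psi_0,0,0)$ lie in $\Gamma$. As $\psi_0\to0$, the orbit follows the solution $\psi\equiv0$ toward $C^+$ with $\psi,v>0$. As in Property~\ref{P8}, it lies in $\mathcal T_1$ and $R\to Q_1$. So this end behaves like a $Q_0$ end. The other end tends to $A_0$. By Property~\ref{P4}, the orbit of $A_0$ escapes after $l=\lfloor m/2\rfloor$ further turns $A_1,\dots,A_l$, all in the strip. Apply the step in the proof of Property~\ref{P10} $l$ times, always keeping the subinterval adjacent to this end. The resulting arc ends at $A_l$, near which $n=\infty$. Its other end behaves like some $Q_i$ with $i\le l<m$, near which $n=1$. Theorem~\ref{T3} applies to a compact piece of this arc.

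Next we take unequal amplitudes, with $\dot\psi_0>0$ by the mirror symmetry. \emph{If $0<\varepsilon\le1/4$ and $v_0^2=\dot\psi_0^2e^{-\zeta_0}>1+2\varepsilon$, then Theorem~\ref{T3} applies on $0\le\psi_0\le\pi/2$.} These states lie in $\mathcal D$, so only the two ends need to be checked.

At $\psi_0=0$ we have $J=0$. Suppose $n=\infty$. By Eq.~(\ref{J}), $J\ge0$ and $y\le y_0$ for all later times. This excludes escape, which would give $y\to\infty$. So $a$ and $b$ are bounded by Property~\ref{P6}, and
\[
\frac{dJ}{d\psi}=\varepsilon\,b^{3/\kappa-3}y^{-2}\sin^2\psi\ge c\sin^2\psi
\]
with $c>0$. Then $J\to\infty$. But $J=b^{1/\kappa}a$ is bounded at the times when $\sin\psi=0$. Hence $n<\infty$.

At $\psi_0=\pi/2$ we have $J_0=-b_0^{2/\kappa-1}/y_0<0$. As long as $J<0$ and $b>0$, the function $y$ increases. With $\eta=b^{2-1/\kappa}$, Eqs.~(\ref{poly}) and (\ref{J}) give
\begin{equation}
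\frac{d\eta}{d\psi}=(2\kappa-1)\frac{\sin\psi}{y},\qquad
\frac{d(J^2)}{d\psi}=\varepsilon\,b^{4/\kappa-2}\sin^2\psi\,\frac{d(y^{-2})}{d\psi}.
\end{equation}
Note that $\eta_0y_0=v_0^2$. The second mean value theorem, applied to the first equation, gives $|\eta/\eta_0-1|\le(1+2\varepsilon)/v_0^2<1$. Now $b^{4/\kappa-2}$ is a power of $\eta$ with exponent $(4-2\kappa)/(2\kappa-1)\in(0,2)$. So it is at most $\Lambda b_0^{4/\kappa-2}$ for a constant $\Lambda<4$. The second equation then gives $J^2\ge(1-\varepsilon\Lambda)J_0^2>0$. Thus $J$ stays negative, $b$ stays between two positive constants, and $e^\zeta=b^{1/\kappa}/y$ stays bounded. Hence $n=\infty$.

The unequal-amplitude data of \cite{ZY} have $\varepsilon=0.13665$ and $v_0^2\approx3.0$ for the cubic-quintic nonlinearity, and $\varepsilon=0.01353$ and $v_0^2\approx1.6$ for the exponential one. Both satisfy our condition. So, for the reduced equations, fractal structures are proved for all four families of initial data in Sec.~3 of that paper. This includes the observation made there that windows of higher order come in infinite sequences.

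Finally we consider specific nonlinearities. For $F=|U|^q$ with $0<q<4$, scaling gives $P\propto\beta^{2/q-1/2}$, so $\kappa=q/(4-q)$. The reduced equations then behave as follows:
\begin{enumerate}
\item for $0<q<2$ there are no fractal structures;
\item for $q=2$ they are integrable \cite{ZY};
\item for $2<q<3$ there are fractal structures;
\item for $q=3$ they are integrable again, and there are no fractal structures;
\item for $3<q<4$ there are fractal structures, except possibly at a sequence of exponents tending to $4$.
\end{enumerate}
For a general nonlinearity, the second integrable case occurs when $P=6\beta P_\beta$. According to the computations in \cite{ZY}, $\varepsilon$ runs from $0$ to $\infty$ as $\beta$ goes from $2.2457$ to $14.0051$ for the exponential nonlinearity. So the fractals of the reduced equations disappear at some $\beta$ inside this range. The same computations give $\varepsilon<0$ for the saturable nonlinearity, which is therefore covered by Theorem~\ref{T1}.

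\section{Conclusion and discussion}

We have decided whether the universal equations of weak interaction have fractal scattering for all values of $\varepsilon$ except the isolated values $\varepsilon_2,\varepsilon_3,\dots$, which all exceed $2$. There are no fractal structures for $-1<\varepsilon<0$, nor at the second integrable value $\varepsilon=2$. There are fractal structures of positive Hausdorff dimension for every non-critical $\varepsilon>0$. The one-sided behavior found in \cite{ZY} has a simple cause. For $\varepsilon<0$, the monotone quantity $J$ allows the amplitude difference to change sign at most once. For $\varepsilon>0$, a near collision forces a change of sign, and this is what renews the windows.

Several questions are not settled here. At $\varepsilon_m$ with $m\ge2$, the branch $\mathcal B$ joins $C^+$ to $C^-$, and our construction does not apply. We have no second integral at these values either. Our bound on the dimension of $S$ is not explicit. Lastly, the link between Eqs.~(\ref{pde}) and (\ref{ode}) remains the asymptotic derivation of \cite{ZY}, which we have not justified (for the cubic equation with equal or opposite phases, see \cite{HL}). In particular, Theorem~\ref{T2} does not say that Eq.~(\ref{pde}) is integrable for $F=|U|^3$. Terms neglected in the reduction may restore sensitive dependence there on a finer scale.

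\end{document}
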